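\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\XL}{X_{\Lambda,\mu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[Short proofs of theorems of Kozlov and Arnold]
{Short proofs of theorems of Kozlov and Arnold\\ on polynomials with multiple roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozlov proved that certain quotients of order complexes of posets of set
partitions are collapsible, and deduced Arnold's theorem on the rational
homology of spaces of polynomials with multiple roots.

We prove the collapsibility theorem directly from the definitions, by deleting
one type of partition at a time. Neither marked forests nor discrete Morse
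theory is needed. We also prove Arnold's theorem by a single induction, which
uses neither subspace arrangements nor stabilization maps.
\end{abstract}

\maketitle

\section{Introduction.}

For $d\geq 0$, let $M_d\cong\C^d$ be the space of monic complex polynomials of
degree~$d$. Fix $n\geq2$. Every number partition of $n$ determines a closed
subset of $M_n$.

\begin{df}
For $\lambda=(\lambda_1,\dots,\lambda_t)\vdash n$, let
$\widetilde\Sigma_\lambda$ consist of the products
$\prod_i(z-z_i)^{\lambda_i}$, where $z_1,\dots,z_t\in\C$ need not be distinct.
Its one-point compactification is denoted $\Sigma_\lambda$.
\end{df}

The following result is due to V.I.~Arnold.

\begin{thm}\label{arn} {\rm(\cite{Ar}).}
If $\lambda=(k^m,1^d)$, with $k\geq2$, $m\geq1$, $d\geq0$, then
$\Sigma_\lambda$ has the rational homology of a sphere of dimension $2(m+d)$.
\end{thm}

A formula of Sundaram and Welker \cite{SW} expresses the rational homology of
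$\Sigma_\lambda$ through quotients $X_{\lambda,\mu}$ of order complexes.
In \cite[Theorem~5.2]{Ko2} Kozlov showed that a wider family of quotients $\XL$
consists of collapsible spaces, and obtained Theorem~\ref{arn} as a consequence.
His proof classifies the cells by marked forests, builds a matching on them,
checks that it is acyclic, and applies discrete Morse theory. The subcomplex
which remains is then treated separately.

Our aim is to give simpler proofs of the collapsibility theorem, in its full
generality, and of Theorem~\ref{arn}. The two proofs are independent. Each is
followed by remarks saying which ideas come from earlier work.

The paper is arranged as follows.

In Section~\ref{term} we fix notation and define the spaces $\XL$.

In Section~\ref{coll} we prove Kozlov's theorem. It comes down to one
observation about grouping points into $k$-element sets, and an induction
on~$|\Lambda|$.

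In Section~\ref{arnold} we prove Theorem~\ref{arn}, by showing that
$(g,h)\mapsto g^kh$ gives a rational homology equivalence from a sphere to
$\Sigma_\lambda$.

In Section~\ref{forests} we recover, for completeness, the description of the
cells by marked forests. It is not used in the other sections.

\section{Terminology.}\label{term}

\subsection{Partitions.}
Set partitions of $[n]=\{1,\dots,n\}$ are ordered by refinement, the least one
being the partition $\hat0$ into singletons. The \emph{type} of a set partition
is the number partition formed by its block sizes. The \emph{length} $l$ of a
partition of either kind is its number of parts. Thus $x<y$ implies
$l(x)>l(y)$. The stabilizer of a set partition $\pi$ in the symmetric group
$\Sn$ is denoted $\St_\pi$.

Fix $k\geq2$. As in \cite{Ko2}, a partition is \emph{special} if all its parts
have size $k$ or~$1$, and for $\nu=(\nu_1,\dots,\nu_t)\vdash n$ we put
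\[
\gamma_k(\nu)=(k^q,1^{n-kq}),\qquad q=\sum_i\lfloor\nu_i/k\rfloor .
\]
This is a special refinement of $\nu$. It is strictly longer than $\nu$ unless
$\nu$ is special.

\subsection{The spaces $\XL$.}
Let $\Lambda$ be a set of number partitions of $n$ containing neither $(1^n)$
nor $(n)$, and let $\pi$ be a set partition of type $\mu$.

\begin{df}
Let $\Pi_\Lambda(\hat0,\pi)$ be the poset of all $x<\pi$ with type in
$\Lambda$. Writing $\Delta$ for the order complex, set
$\XL=\Delta(\Pi_\Lambda(\hat0,\pi))/\St_\pi$.
\end{df}

A \emph{flag} is a chain $x_0<\dots<x_r<\pi$, $r\geq-1$, with the types of all
$x_i$ in $\Lambda$. We count $\pi$ as a member of every flag. The members of a
flag have distinct types, and $\St_\pi$ preserves types. Hence $\XL$ is a
regular CW complex whose cells are simplices, one for each $\St_\pi$-orbit of
flags. Faces are obtained by omitting members other than $\pi$, and the flag
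$\{\pi\}$ stands for the empty simplex.

A simplex \emph{involves} $\nu$ if its flags have a member of type $\nu$. In
particular all simplices, including the empty one, involve $\mu$.

\subsection{Collapses.}
If a nonempty simplex is a proper face of exactly one simplex, the removal of
these two is an \emph{elementary collapse}. A complex is \emph{collapsible} if
elementary collapses reduce it to a vertex.

\section{Collapsibility of the spaces $\XL$.}\label{coll}

\subsection{The main theorem and a corollary.}

\begin{thm}\label{main} {\rm(\cite[Theorem~5.2]{Ko2}).}
Let $2\leq k<n$, and let $\Lambda$ be a set of number partitions of $n$ with
$(1^n),(n)\notin\Lambda$ and $\gamma_k(\Lambda)\subseteq\Lambda$. For every
$\mu\in\Lambda\cup\{(n)\}$ the space $\XL$ is collapsible, provided it is
nonempty.
\end{thm}

The proviso is tacit in \cite{Ko2}. It is needed, for example, when
$\mu=(k,1^{n-k})$ and $\Lambda=\{\mu\}$. The rational homology of a quotient by
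a finite group is the invariant part of the rational homology
\cite[Chapter~III]{Br}. So the theorem implies that the trivial representation
of $\St_\pi$ does not occur in $\widetilde H_*(\Delta(\Pi_\Lambda(\hat0,\pi));\Q)$.

The spaces $X_{\lambda,\mu}$ of the introduction arise as follows. Let $J$ be
the set of types of joins of one or more set partitions of type $\lambda$. For
$\mu\in J$, one has $X_{\lambda,\mu}=\XL$ with $\Lambda=J\setminus\{(n)\}$.

\begin{crl}
If $\lambda=(k^m,1^{n-km})$, $m\geq1$, and $\mu\in J\setminus\{\lambda\}$, then
$X_{\lambda,\mu}$ is collapsible.
\end{crl}

\begin{proof}
The space has a vertex of type $\lambda$. If $\nu\in\Lambda$, then $\lambda$
refines $\nu$, so $\gamma_k(\nu)$ has at least $m$ parts equal to $k$. A set
partition of type $\gamma_k(\nu)$ is therefore the join of its refinements of
type $\lambda$. Thus $\gamma_k(\nu)\in\Lambda$, and Theorem~\ref{main} applies.
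\end{proof}

\subsection{An auxiliary proposition.}
We keep the hypotheses of Theorem~\ref{main}.

\begin{prop}\label{insert}
Let $\nu\in\Lambda$ be nonspecial, and let $\gamma=\gamma_k(\nu)$. Suppose that
a flag $c$ has a member $x$ of type $\nu$, only special members below $x$, and
no member of type~$\gamma$. Then a partition of type $\gamma$ can be inserted
into $c$, and all flags so obtained lie in one $\St_\pi$-orbit.
\end{prop}

\begin{proof}
Let $u$ be the member of $c$ just below $x$, or $\hat0$ if there is none.
A block $B$ of $x$ contains at most $\lfloor|B|/k\rfloor$ disjoint $k$-sets.
Hence $l(u)\geq l(\gamma)>l(x)$, and the new member can only go between $u$
and~$x$. Neither of these two has type $\gamma$; for $u=\hat0$ this holds
because $\gamma\in\Lambda$.

The partitions of type $\gamma$ between $u$ and $x$ are exactly those obtained
from $u$ by grouping, inside each block of $x$, the singletons of $u$ into as
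many $k$-sets as possible. This can always be done. Any two outcomes differ by
a permutation which moves only singletons of $u$, each within its block of~$x$.
Such a permutation fixes every partition $\leq u$ and every partition $\geq x$.
So it fixes every member of $c$, including~$\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}
We use induction on $|\Lambda|$. Let $N$ be the set of nonspecial elements of
$\Lambda$ which are types of partitions $x\leq\pi$.

Suppose that $N=\emptyset$. Then all members of a flag are special, except for
$\pi$ when $\mu=(n)$. In a chain of special partitions, the nonsingleton blocks
of the members form initial segments of one list of disjoint $k$-sets. Hence two
flags with the same types differ by a permutation, which necessarily fixes
$\pi$. Also, one flag contains all the types which occur: start with an element
of $\Pi_\Lambda(\hat0,\pi)$ having the most blocks of size $k$, and break these
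into singletons one at a time. So $\XL$ is a simplex, and is collapsible.

Otherwise choose $\nu\in N$ of greatest length, and put $\gamma=\gamma_k(\nu)$.
In any flag, the members below one of type $\nu$ are longer, hence special. By
Proposition~\ref{insert}, the simplices involving $\nu$ fall into pairs
$(\sigma,\sigma^+)$, where $\sigma$ is obtained from $\sigma^+$ by omitting the
member of type $\gamma$. Remove these pairs in order of decreasing dimension.

Each removal with $\sigma$ nonempty is an elementary collapse. Indeed, a simplex
containing $\sigma$ involves $\nu$, so it belongs to a pair $(\tau,\tau^+)$.
As $\sigma$ does not involve $\gamma$, it is a face of $\tau$. Thus either
$\tau=\sigma$, or this pair has already been removed.

If $\nu=\mu$, then all simplices are paired. The last pair consists of the empty
simplex and a vertex, and stopping before it we have collapsed $\XL$ to this
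vertex. If $\nu\neq\mu$, we have collapsed $\XL$ to
$X_{\Lambda\setminus\{\nu\},\mu}$. This space has a vertex of type $\gamma$,
and $\Lambda\setminus\{\nu\}$ is closed under $\gamma_k$ since $\nu$ is not
special. It is collapsible by induction.
\qed

\subsection{Remarks.}\mbox{}

1. Inserting a partition of type $\gamma_k(\nu)$ is Kozlov's idea
\cite{Ko1,Ko2}, and Proposition~\ref{insert} is the counterpart of his
verification of ``Condition~$\aleph$'' on marked forests. The general theory of
such matchings is developed further in \cite{Le}. The saving above has three
sources. Handling one type at a time leaves no acyclicity to check. An explicit
permutation replaces the classification of orbits. Counting $\pi$ as a member
of every flag makes the final cone of \cite{Ko2} one more instance of the same
step.

2. The induction is modeled on the proof in \cite[Theorem~2.1]{Ko3} that a
closure operator on a poset yields a collapse; compare also the deletion of
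dominated vertices in \cite{BM}. That theorem does not apply here, since
$\gamma_k$ has in general no equivariant lift to set partitions. For example, a
block of size $3$ has no distinguished subset of size~$2$.

\section{A direct proof of Arnold's theorem.}\label{arnold}

\subsection{A sharper formulation.}
Fix $k\geq2$. For $m\geq1$ and $d\geq0$, write
$A_{m,d}=\widetilde\Sigma_{(k^m,1^d)}$ and consider the surjection
\[
p_{m,d}\colon M_m\times M_d\longrightarrow A_{m,d},\qquad (g,h)\longmapsto g^kh .
\]
It is proper, because a set of monic polynomials of given degree is bounded
exactly when their roots are bounded. We write $Y^+$ for the one-point
compactification of~$Y$. Call a proper map $Y'\to Y$ an \emph{equivalence} if
$(Y')^+\to Y^+$ induces an isomorphism in rational homology.

\begin{thm}\label{equiv}
Every $p_{m,d}$ is an equivalence.
\end{thm}

Theorem~\ref{arn} follows, since $(M_m\times M_d)^+=S^{2(m+d)}$.

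All spaces and maps below are semialgebraic, so the compactified pairs can be
triangulated. We use two standard facts.
\begin{itemize}
\item[(a)] The product of an equivalence with the identity of $\C^j$ is an
equivalence. On compactifications, this is a $2j$-fold suspension.
\item[(b)] Let $p\colon Y'\to Y$ be proper, let $Z\subseteq Y$ be closed, and
put $Z'=p^{-1}(Z)$. If $p$ is bijective over $Y\setminus Z$ and $Z'\to Z$ is an
equivalence, then so is $p$. This is the five lemma, because
$(Y')^+/(Z')^+\to Y^+/Z^+$ is a continuous bijection of compact Hausdorff
spaces.
\end{itemize}

\subsection{Proof of Theorem~\ref{equiv}.}
A monic polynomial $f$ factors uniquely as $g_0^kh_0$, with monic factors, where
$h_0$ has no root of multiplicity $\geq k$. Put $e(f)=\deg g_0$. Then
$e(g^kh)=\deg g+e(h)$, and $g^k$ divides $f$ exactly when $g$ divides $g_0$.
Hence $f\in M_{km+d}$ lies in $A_{m,d}$ if and only if $e(f)\geq m$, and it has
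a single preimage under $p_{m,d}$ if $e(f)=m$.

We use induction on $d$, for all $m$ at once. If $d<k$, then $e=m$ throughout
$A_{m,d}$, so $p_{m,d}$ is a proper bijection and hence a homeomorphism.

Let $d\geq k$. The locus $e>m$ in $A_{m,d}$ is $A_{m+1,d-k}$, and its preimage
is $M_m\times A_{1,d-k}$. By (b) it suffices to show that the restriction $q$ of
$p_{m,d}$ to this preimage is an equivalence. Let
$s\colon M_m\times M_1\to M_{m+1}$ be multiplication. The identity
$g^k(\ell^kh)=(g\ell)^kh$ says that the square
\[
\begin{CD}
M_m\times M_1\times M_{d-k} @>{s\times\id}>> M_{m+1}\times M_{d-k}\\
@V{\id\times p_{1,d-k}}VV @VV{p_{m+1,d-k}}V\\
M_m\times A_{1,d-k} @>{q}>> A_{m+1,d-k}
\end{CD}
\]
commutes. The vertical maps are equivalences by induction and (a). The top map
is a proper holomorphic map of affine spaces whose generic fiber has $m+1$
points. It therefore compactifies to a map of spheres of degree $m+1$, and is an
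equivalence. Hence $q$ is an equivalence.
\qed

\subsection{Remarks.}\mbox{}

1. Induction along the filtration by $e$ goes back to Arnold; see the account in
\cite{Ka}, where the integral homology of the complements is determined. The
closest argument known to us is that of Farb and Wolfson
\cite[Section~3, Step~5b]{FW}. In our notation, they use the map $s$ and the
five lemma in the case $d=k$. They reach larger $d$ by a double induction with
Segal's stabilization maps \cite{Se}, which bring in roots from infinity, and
they distinguish cases according to whether $k$ divides $n$. Making the map
$p_{m,d}$ itself the subject of the induction lets their step for $d=k$ work
for all $d$. The stabilization maps and the case distinction are then not
needed.

2. The only degrees inverted in the proof are at most $\lfloor n/k\rfloor$,
where $n=km+d$. So $\Q$ may be replaced by any commutative ring in which
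$\lfloor n/k\rfloor!$ is a unit.

\section{Marked forests.}\label{forests}

A \emph{marked forest of rank $r$} can be described as a sequence of
noninjective surjections of finite sets $V_0\to V_1\to\dots\to V_{r+1}$, each
vertex being sent to its parent. The vertices carry positive integer marks, and
the mark of a parent is the sum of the marks of its children. The marks on $V_i$
form a number partition, the \emph{type} of level~$i$. The next statement needs
no closure assumption on $\Lambda$.

\begin{prop} {\rm(cf.\ \cite[Theorem~4.4]{Ko2}).}
The $r$-simplices of $\XL$ correspond bijectively to the isomorphism classes of
marked forests of rank $r$ whose top level has type $\mu$ and whose other levels
have types in $\Lambda$. Passing to the $i$th face corresponds to deleting
level~$i$.
\end{prop}

\begin{proof}
A chain of set partitions gives a forest: take the blocks as vertices, marked by
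their sizes, and the inclusions as edges. Conversely, given a forest, choose a
map $[n]\to V_0$ whose fiber sizes are the marks. The fibers of the composites
$[n]\to V_i$ form a chain with this forest, and every such chain arises in this
way. Any two choices of the map differ by a permutation of $[n]$. So isomorphism
classes of forests correspond to $\Sn$-orbits of chains, compatibly with
deletion. Finally, $\Sn$-orbits of chains whose top member has type $\mu$ are
the same as $\St_\pi$-orbits of chains whose top member is $\pi$.
\end{proof}

In \cite{Ko2} the levels of a forest for $X_{\lambda,\mu}$ are only required to
be coarsenings of $\lambda$. They should be types of joins, as above. For
instance, $(3,2)$ is a coarsening of $(3,1,1)$ but is not the type of a join of
set partitions of type $(3,1,1)$.

\end{document}
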